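\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\begin{document}

\title{The reductivity of a spherical curve.\\Nooses, binary nullity and odd faces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The reductivity of a spherical curve is the least number of splices needed to
produce a nugatory crossing. Shimizu proved that it is at most four, and asked
whether it is always at most three. We characterize reductivity four by a
condition on the cycles of length at most four in the checkerboard graphs;
for a cycle of length four, the condition is that the corresponding
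interlacement graph has an even number of spanning trees. We then use the order
in which the curve traverses its edges to assign a weight to each face, and
show that at least two faces have weight one. It follows that the reductivity is
at most three whenever the curve has at most one odd face with five or more
sides. A separate argument gives the same bound for curves with at most ten
quadrilateral faces. These results answer Shimizu's question for two infinite
classes of curves, but they do not answer it in general.
\end{abstract}

\section{Introduction}

A \textit{spherical curve} $P$ is an immersed circle in $\mathbb{S}^{2}$ whose
only singularities are transverse double points, called \textit{crossings}. We
suppose that $P$ is oriented and has $n\geq1$ crossings. Its image is a
connected 4-regular plane graph with $2n$ \textit{edges} and $n+2$
\textit{faces}. Four \textit{corners} of faces meet at each crossing, and a
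crossing is \textit{nugatory} if two opposite corners belong to the same face.
$P$ is \textit{reducible} if it has a nugatory crossing, and \textit{reduced}
otherwise. A face is \textit{odd} or \textit{even} according to its number of
sides, and it is \textit{coherent} if its sides form a directed cycle.

\bigskip

One of the two smoothings of a crossing respects the orientation of $P$, and
separates $P$ into two closed curves. The other leaves a single closed curve.
We call the second smoothing a \textit{splice}; its usual name is the inverse
half-twisted splice. The \textit{reductivity} $r(P)$ is the least number of
successive splices that will transform $P$ into a reducible curve. Shimizu
\cite{S} introduced this number, proved that $r(P)\leq4$ for every $P$, and
asked whether $r(P)\leq3$ for every $P$ (Question 1.2 of \cite{S}).

\bigskip

The proof in \cite{S} starts from the fact that a reduced curve has a bigon or
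a trigon. A bigon gives $r(P)\leq2$. Trigons fall into four types according to
the way their sides are connected outside the face, and three of the types
give $r(P)\leq3$. Later work has extended this analysis to larger
configurations. Onoda and Shimizu \cite{OS} treated quadrilaterals and gave
infinitely many curves of reductivity three. Kashiwabara and Shimizu \cite{KS}
classified pentagons and refined the list of configurations one of which must
appear in a curve of reductivity four. Ito and Takimura \cite{IT} determined
the curves of reductivity two. As far as we know the question remains open.

\bigskip

The configurations in \cite{KS, OS, S} are located using Euler's formula, and
the connections among their sides are examined afterwards. We reverse this
procedure by putting the connections into the count itself. Number the edges
in the order in which $P$ traverses them. Each edge then distributes one unit
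of weight between its two faces, according to the numbers of the edges that
meet it at its ends; an additional unit is needed for at most two edges near
the starting point. There are $2n$ edges and $n+2$ faces, so some faces must
receive less than two units. An even face cannot be one of them, and neither
can a trigon of Shimizu's fourth type. The argument resembles the count of
descents in Chapuy's trisection lemma for unicellular maps \cite{C}, although
we do not use that lemma.

\bigskip

In Section 2 we recall the relationship between smoothings and binary nullity,
and in Section 3 we use it to characterize reductivity four. Weights are
defined in Section 4 and illustrated in Section 5. In Section 6 we deduce that
$r(P)\leq3$ in each of the following cases, with no restriction on the number
of crossings.

\begin{itemize}
\item $P$ has at most one odd face with five or more sides.

\item $P$ has precisely two such faces, and they are not both coherent.

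\item $P$ has at most ten quadrilateral faces.
\end{itemize}

For instance, the first case includes every curve whose faces are trigons and
even polygons of arbitrary sizes. We should say plainly that we have neither
excluded curves with several large odd faces and many quadrilaterals, nor found
one of reductivity four. Theorems \ref{four}, \ref{odd} and \ref{quads}
describe what such a curve would have to look like.

\section{Splices, nooses and interlacement}

The curve $P$ makes two \textit{passages} through each crossing. Two crossings
are \textit{interlaced} if their passages alternate along $P$. The
\textit{interlacement graph} $G$ is the simple graph whose vertices are the
crossings, with interlaced crossings adjacent. For a set $Z$ of crossings,
$G[Z]$ denotes the induced subgraph.

We use two standard facts. First, a crossing is nugatory if and only if it is
isolated in $G$. Second, a splice at $v$ reverses one of the two arcs between
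the passages through $v$. Its effect on $G$ is therefore to toggle every
adjacency between two neighbors of $v$, and then to delete $v$.

\bigskip

Suppose a smoothing has been chosen at each crossing in a set $S$. Let $M_{S}$
be the matrix over $GF(2)$ that agrees with the adjacency matrix of $G[S]$ off
the diagonal. Its diagonal entry at $v$ is $0$ if the smoothing at $v$ respects
the orientation of $P$, and $1$ if it does not. The following is a special
case of Traldi's extension \cite{T1, T2} of an equality of Cohn and Lempel
\cite{CL}.

\begin{proposition}
\label{nullity} Applying the chosen smoothings at the crossings of $S$
transforms $P$ into $1+\nu(M_{S})$ closed curves, where $\nu$ denotes nullity
over $GF(2)$.
\end{proposition}

A smoothing of a single closed curve is a splice if and only if it leaves a
single closed curve. Hence we have the following.

\begin{corollary}
\label{minors} Smoothings at $v_{1},\ldots,v_{k}$, performed in this order,
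constitute a sequence of splices if and only if all the leading principal
submatrices of $M_{\{v_{1},\ldots,v_{k}\}}$ are nonsingular.
\end{corollary}

Color the faces of $P$ black and white, so that the two faces along each edge
have different colors. Each color has a \textit{checkerboard graph}, with a
vertex for each face of that color and an edge for each crossing. Loops and
pairs of parallel edges count as cycles.

\begin{definition}
A \emph{noose} of \emph{length} $k\geq1$ is a simple closed curve $\gamma$
that traces a cycle of length $k$ in one of the checkerboard graphs. It meets
$P$ only in a set $Z(\gamma)$ of $k$ crossings, at each of which it passes from
one corner to the opposite corner. The smoothing at $v\in Z(\gamma)$ that
removes this intersection is said to \emph{avoid} $\gamma$.
\end{definition}

A crossing is nugatory if and only if it lies on a noose of length 1. If we
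apply the smoothings that avoid $\gamma$ at some crossings of $Z(\gamma)$, and
the result is a single curve, then $\gamma$ passes through the remaining
crossings of $Z(\gamma)$ as a shorter noose.

\begin{lemma}
\label{parity} Let $\gamma$ be a noose, and let $Z=Z(\gamma)$.

(a) The smoothing at $v\in Z$ that avoids $\gamma$ respects the orientation of
$P$ if and only if $v$ has even degree in $G[Z]$.

(b) Every crossing outside $Z$ is interlaced with an even number of crossings
of $Z$.
\end{lemma}

\begin{proof}
Each passage through a crossing of $Z$ takes $P$ from one side of $\gamma$ to
the other, and $P$ does not meet $\gamma$ anywhere else. The smoothing that
avoids $\gamma$ at $v$ joins the two half-edges on each side of $\gamma$. It
respects the orientation if and only if the two passages through $v$ cross
$\gamma$ in opposite directions. This happens if and only if an even number of
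passages through crossings of $Z$ lie strictly between them. That number has
the same parity as the degree of $v$ in $G[Z]$, so (a) follows.

The two passages through a crossing outside $Z$ lie on the same side of
$\gamma$. An even number of passages through crossings of $Z$ must lie between
them, and this gives (b).
\end{proof}

\bigskip

Part (a) says that if every smoothing in $Z$ avoids $\gamma$, then $M_{Z}$ is
the Laplacian matrix of $G[Z]$ reduced modulo 2. By the matrix-tree theorem,
for each $v\in Z$ the matrix $M_{Z-\{v\}}$ is then nonsingular if and only if
$G[Z]$ has an odd number of spanning trees.

\section{Curves of reductivity four}

Sufficient conditions for $r(P)\leq3$ involving individual faces are given in
\cite{OS, S}. The next theorem includes the conditions for bigons and trigons
in \cite{S}. It also applies to nooses that do not surround faces, and it
provides a converse.

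\begin{theorem}
\label{four} A spherical curve $P$ has $r(P)\leq3$ if and only if it has a
noose $\gamma$ such that $Z=Z(\gamma)$ satisfies one of the following.

(a) $\left\vert Z\right\vert \leq2$.

(b) $\left\vert Z\right\vert =3$ and $G[Z]$ has an edge.

(c) $\left\vert Z\right\vert =4$ and $G[Z]$ has an odd number of spanning trees.
\end{theorem}

\begin{proof}
Suppose first that there is such a noose. We may assume $P$ is reduced.
Throughout this part of the proof, smoothings at crossings of $Z$ avoid
$\gamma$ unless we say otherwise.

Suppose $Z=\{a,b\}$. If $a$ and $b$ are interlaced, Lemma \ref{parity} tells us
that the smoothing at $a$ is a splice; it makes $b$ nugatory. Otherwise, choose
a crossing $p$ interlaced with $a$. Splicing $p$ and then smoothing $a$ gives
the matrix
\[
\begin{pmatrix}
1 & 1\\
1 & 0
\end{pmatrix}
.
\]
By Corollary \ref{minors} these are two successive splices, and they make $b$
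nugatory. Thus a noose of length at most 2 always gives $r(P)\leq2$.

Suppose $Z=\{a,b,c\}$ and $G[Z]$ has an edge. If some vertex has odd degree in
$G[Z]$ then the smoothing there is a splice, and leaves a noose of length 2.
The preceding paragraph gives $r(P)\leq3$. Otherwise $G[Z]$ is a triangle. If
no crossing outside $Z$ is interlaced with a crossing of $Z$, then the splice
at $a$ (which does not avoid $\gamma$) isolates $b$ in the interlacement
graph, so $r(P)\leq1$. If some $p\notin Z$ is interlaced with a crossing of $Z$
then Lemma \ref{parity} tells us that it is interlaced with precisely two of
them, say $a$ and $b$. Splicing $p$ and then smoothing $a$ and $c$ gives
\[
\begin{pmatrix}
1 & 1 & 0\\
1 & 0 & 1\\
0 & 1 & 0
\end{pmatrix}
.
\]
All three leading principal minors are 1, so three splices make $b$ nugatory.

Suppose $\left\vert Z\right\vert =4$. The 4-cycle, $K_{4}$ minus an edge and
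$K_{4}$ have 4, 8 and 16 spanning trees, respectively. So if (c) holds, $G[Z]$
is a path, a star, or a triangle with a pendant edge. In a path, take an
end-vertex and then its neighbor. In a star, take two leaves. In the third
graph, take the vertex of degree 3 and then a vertex of degree 2. In each case
the first two leading principal minors are 1. Take either remaining vertex as
the third; the third minor is 1 by the matrix-tree theorem. These three splices
make the fourth crossing nugatory.

For the converse, suppose that splices at the crossings of a set $S$ with
$\left\vert S\right\vert \leq3$ produce a nugatory crossing $v$. Each splice is
one of the two smoothings of the original crossing, and it opens a channel
between two faces of the same color. Two opposite corners at $v$ are now
connected through such channels. Hence $P$ has a noose $\gamma$ with $v\in
Z=Z(\gamma)$ and $Z-\{v\}\subseteq S$, which is avoided by the smoothings at
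$Z-\{v\}$. In particular $\left\vert Z\right\vert \leq4$. Proposition
\ref{nullity} tells us that $M_{S}$ is nonsingular.

If $\left\vert Z\right\vert =4$ then $S=Z-\{v\}$, and (c) follows from the
matrix-tree theorem. If $\left\vert Z\right\vert =3$ and $G[Z]$ has no edge
then Lemma \ref{parity} tells us that $M_{S}$ contains a $2\times2$ block of
zeroes. This is impossible in a nonsingular matrix of order at most 3, so (b)
holds. The only other possibility is (a).
\end{proof}

\begin{definition}
A trigon is \emph{orderly} if it is coherent and $P$ traverses its three sides
in the same cyclic order in which they occur along its directed boundary.
\end{definition}

These are the trigons of type D in \cite{S}.

\begin{corollary}
\label{orderly} If $r(P)=4$ then $P$ is reduced, every face has at least three
sides, and every trigon is orderly.
\end{corollary}

\begin{proof}
By Theorem \ref{four} there is no noose of length 1 or 2. In particular $P$ is
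reduced, so the corners of a face $f$ lie at distinct crossings. These
crossings form a closed trail in the checkerboard graph whose color is
opposite to that of $f$. Consequently $f$ has at least three sides, and if $f$
is a trigon then its crossings $a,b,c$ lie on a noose surrounding $f$.

In the latter case Theorem \ref{four} tells us that no two of $a,b,c$ are
interlaced. By Lemma \ref{parity}, joining two sides of $f$ at a corner respects
the orientation, so $f$ is coherent. Say its sides are directed from $a$ to
$b$, from $b$ to $c$ and from $c$ to $a$. If $P$ traversed them in the opposite
cyclic order, the six passages would occur in the order $a\,b\,c\,a\,b\,c$ and
the crossings would be interlaced.
\end{proof}

\section{A weight for faces}

In this section $P$ is reduced. Every edge then has two distinct ends and lies
on two distinct faces, and every face has at least two sides. Choose any edge,
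and number the edges $1,\ldots,2n$ along $P$ so that the chosen edge is last.
Number the passages so that edge $k$ leads from passage $k$ to passage $k+1$,
with edge $2n$ leading to passage 1.

Let $e$ be a side of a face $f$. At each end of $e$ there is a
\textit{neighboring side} of $f$, which is directed either \textit{toward} that
end or \textit{away} from it. (In a bigon the same side serves at both ends.)

\begin{definition}
\label{weight} If the two neighboring sides are both directed toward $e$, or
both directed away from $e$, let $w(e,f)=\frac{1}{2}$. Otherwise let $k$ be the
number of the side directed toward $e$, and let $\ell$ be the number of the
side directed away from $e$. Then $w(e,f)=1$ if $k\geq\ell$, and $w(e,f)=0$ if
$k<\ell$. The \emph{weight} of $f$ is
\[
w(f)=\sum_{e}w(e,f),
\]
where the sum is over the sides of $f$.
\end{definition}

\begin{lemma}
\label{total} The sum of the weights of all the faces is at most $2n+2$.
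\end{lemma}

\begin{proof}
Let $e$ be an edge, with faces $f$ and $f^{\prime}$. At each end of $e$ there
is a \textit{transverse passage}, the passage that does not use $e$. One of the
two edges of this passage is the neighboring side of $e$ in $f$, and the other
is the neighboring side in $f^{\prime}$. If the two transverse passages both
lead from $f$ to $f^{\prime}$, or both lead from $f^{\prime}$ to $f$, then
$w(e,f)=w(e,f^{\prime})=\frac{1}{2}$.

Otherwise, let passage $\alpha$ lead from $f$ to $f^{\prime}$ and let passage
$\beta$ lead from $f^{\prime}$ to $f$. They occur at different crossings, so
$\alpha\neq\beta$. In Definition \ref{weight} we have $(k,\ell)=(\alpha
-1,\beta)$ for $f$ and $(k,\ell)=(\beta-1,\alpha)$ for $f^{\prime}$, where 0 is
read as $2n$. If neither $\alpha$ nor $\beta$ is 1, it follows that $w(e,f)=1$
precisely when $\alpha>\beta$, and $w(e,f^{\prime})=1$ precisely when
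$\beta>\alpha$.

Thus $w(e,f)+w(e,f^{\prime})=1$ unless passage 1 is transverse to $e$. It is
transverse to only two edges, and for each of these the sum is at most 2.
\end{proof}

\bigskip

Let the sides of $f$ be $e_{1},\ldots,e_{m}$ in cyclic order, with subscripts
modulo $m$. Call $e_{i}$ \textit{positive} if its direction agrees with this
cyclic order, and \textit{negative} otherwise. The term $w(e_{i},f)$ compares
$e_{i-1}$ with $e_{i+1}$. We regard it as the cost of a step from $e_{i-1}$ to
$e_{i+1}$, so that $w(f)$ is the total cost of the orbits of the permutation
$e_{j}\mapsto e_{j+2}$. Definition \ref{weight} gives the following rules.

\begin{itemize}
\item A step between sides of different signs costs $\frac{1}{2}$.

\item A step between positive sides costs 0 if the edge number increases, and
1 otherwise.

\item A step between negative sides costs 0 if the edge number decreases, and
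1 otherwise.
\end{itemize}

\begin{lemma}
\label{faces} The weight of every face is a positive integer. Moreover:

(a) An even face has weight at least 2.

(b) An orderly trigon has weight 2.

(c) If an odd face is not coherent, then its weight is at least 2 for some
choice of the last edge.
\end{lemma}

\begin{proof}
Consider one orbit of $e_{j}\mapsto e_{j+2}$. The number of sign changes around
the orbit is even, so its cost is an integer. If there are sign changes, they
cost at least 1 in total. If there are none, some step costs 1, because edge
numbers cannot increase or decrease strictly all the way around a cycle. So
every orbit has a positive integer cost. An even face has two orbits, and this
proves (a).

For an orderly trigon we may name the sides so that all are positive and their
numbers increase in the order $e_{1},e_{2},e_{3}$. The steps $e_{1}\mapsto
e_{3}\mapsto e_{2}\mapsto e_{1}$ cost 0, 1 and 1. This proves (b).

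An odd face has a single orbit. If the face is not coherent then this orbit
has at least two sign changes. As its length is odd, it also has a step between
two sides of the same sign. If these sides are positive, choose the first to be
edge $2n$; if they are negative, choose the second to be edge $2n$. That step
then costs 1, and (c) follows.
\end{proof}

\begin{theorem}
\label{two} For every choice of the last edge, a reduced spherical curve has at
least two faces of weight one. These faces are odd, and neither is an orderly trigon.
\end{theorem}

\begin{proof}
If at most one of the $n+2$ faces had weight one, the total weight would be at
least $2(n+1)+1$. This contradicts Lemma \ref{total}. The second assertion
follows from Lemma \ref{faces}.
\end{proof}

\bigskip

The rules also describe the faces of weight one completely. List the sides of
an odd face cyclically as $e_{1},e_{3},\ldots,e_{m},e_{2},e_{4},\ldots,e_{m-1}$.
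A coherent face, with its sides taken to be positive, has weight one if and
only if $P$ traverses them in this cyclic order. Any other odd face has weight
one if and only if the list consists of one run of positive sides with
increasing numbers and one run of negative sides with decreasing numbers.

\section{Examples}

Let $m\geq3$ be odd, and let $P$ be the usual projection of the $(2,m)$ torus
knot. Its passages visit the crossings in the order $1,\ldots,m,1,\ldots,m$,
and it has $m$ bigons and two coherent $m$-gons. Each bigon has weight 2. In an
$m$-gon, edge $k$ is followed by edge $k+m+1$ (modulo $2m$), so every step leads
from an edge $k$ to the edge $k+2$. Only one of these steps fails to increase
the edge number, so both $m$-gons have weight one. The total weight is $2m+2$.
Hence Lemma \ref{total} and Theorem \ref{two} are both sharp, and the faces of
weight one may all be arbitrarily large.

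\bigskip

The case $m=3$ also shows why the conditions of Theorem \ref{four} involve
interlacement. Each trigon of the trefoil projection is coherent, but it is not
orderly, as its three crossings are interlaced with each other. Directions of
edges do not distinguish such a trigon from an orderly one, but the weights do.

\section{Reductivity at most three}

\begin{theorem}
\label{odd} If $r(P)=4$ then, for every choice of the last edge, $P$ has at
least two faces of weight one, each of them odd with at least five sides. If
$P$ has only two odd faces with five or more sides, then both are coherent.
\end{theorem}

\begin{proof}
By Corollary \ref{orderly}, $P$ is reduced and all its trigons are orderly. So
the faces provided by Theorem \ref{two} are odd and have at least five sides.

Suppose $P$ has only two odd faces with five or more sides, and one of them is
not coherent. By Lemma \ref{faces} we may choose the last edge so that this
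face has weight at least 2. There is then at most one face of weight one, a contradiction.
\end{proof}

\bigskip

Our last theorem depends on the fact that orderly trigons cannot form a closed
chain. Pankov and Tyc \cite{PT} proved a similar forest property for certain
types of faces in triangulated surfaces.

\begin{lemma}
\label{forest} In a reduced curve, any $t\geq1$ orderly trigons are incident on
at least $2t+1$ crossings.
\end{lemma}

\begin{proof}
Two adjacent corners at a crossing cannot both belong to coherent faces. Hence
a crossing lies on at most two of the trigons, and if it lies on two then they
occupy opposite corners. Let $H$ be the multigraph with a vertex for each
trigon and an edge for each crossing shared by two trigons. The number of
crossings in question is $3t-\left\vert E(H)\right\vert $, so it suffices to
show that $H$ is a forest.

The crossings $a,b,c$ of an orderly trigon $f$ occur along $P$ in the cyclic pattern
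\[
a\,b\ \cdots\ b\,c\ \cdots\ c\,a\ \cdots,
\]
where the three displayed pairs are its sides. For $v\in\{a,b,c\}$ let
$J(f,v)$ be the arc between the two passages through $v$ that contains none of
these sides. The complementary arc begins and ends with the two sides of $f$
at $v$.

Suppose another orderly trigon $g$ is incident on $v$. Its sides at $v$ are
the other two edges there, so they begin and end $J(f,v)$. Therefore $J(g,v)$
is the complement of $J(f,v)$. If $u\neq v$ is a crossing of $g$, the displayed
pattern shows that $J(g,u)$ lies strictly inside the complement of $J(g,v)$.
That is, $J(g,u)\subsetneq J(f,v)$. Following a cycle in $H$ would thus produce
an arc strictly contained in itself.
\end{proof}

\begin{theorem}
\label{quads} If $r(P)=4$ then $P$ has at least eleven quadrilateral faces.
\end{theorem}

\begin{proof}
By Corollary \ref{orderly} every face has at least three sides. Let $P$ have
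$t$ trigons, $q$ quadrilaterals and $s$ larger faces. If $\left\vert
f\right\vert $ denotes the number of sides of $f$ then
\[
\sum_{f}(4-\left\vert f\right\vert )=4(n+2)-4n=8,
\]
so $t\geq s+8$. All the trigons are orderly, so Lemma \ref{forest} gives
$n\geq2t+1$. Consequently
\[
2t+3\leq n+2=t+q+s\leq2t+q-8,
\]
and $q\geq11$.
\end{proof}

\begin{corollary}
A spherical curve has reductivity at most three if it has at most one odd face
with five or more sides, or precisely two such faces that are not both
coherent, or at most ten quadrilateral faces.
\end{corollary}

\begin{proof}
Shimizu's bound \cite{S} is $r(P)\leq4$, and Theorems \ref{odd} and
\ref{quads} exclude equality.
\end{proof}

\bigskip

We close by pointing out what these arguments leave unused. The proofs of
Theorems \ref{odd} and \ref{quads} rely only on parts (a) and (b) of Theorem
\ref{four}. By part (c), the crossings of every quadrilateral in a curve of
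reductivity four must also induce an interlacement graph with an even number of
spanning trees. Whether that condition can hold together with the large faces
of weight one required by Theorem \ref{odd} is a question we have not been able to decide.

\end{document}
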